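\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{oss}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathrm B}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\M}{\mathfrak M}
\newcommand{\Nn}{\mathfrak N}
\newcommand{\Of}{\mathcal O}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\aut}{\operatorname{Aut}}

\begin{document}

\title[Rational curves with at most three nodes]{A short computation of the Chow ring of the stack of rational curves with at most three nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short computation of the rational Chow ring of the stack $\M_0^{\leq 3}$ of genus $0$ curves with at most $3$ nodes. Fulghesu's $10$ classes generate it. His list of $11$ relations is known to be incomplete; we give a complete list of $22$ relations and show that no shorter list exists.
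\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The stack $\M_0$ of connected nodal curves of genus $0$ is smooth, and all its points have infinite automorphism groups. Intersection theory on quotient stacks is due to Edidin and Graham \cite{EG}. Kresch \cite{Kre} extended it to stacks stratified by quotient stacks, and these include the open substacks $\M_0^{\leq n}$ of curves with at most $n$ nodes.

The first computation for $n=3$ is Fulghesu's. His main theorem (\cite[Theorem 4.7]{F1}, also \cite[Theorem 6.3]{F2}) presents $A^*(\M_0^{\leq 3})\otimes\Q$ by ten generators
\[
k_1,\ k_2,\ \gamma_2,\ \gamma_3',\ \gamma_3'',\ q,\ r,\ s,\ t,\ u
\]
and eleven relations. He adds one stratum at a time, and at each step looks for generators and relations of a fiber product of rings. Later Bae and Schmitt \cite{BS} used higher Chow groups to give additive generators and relations for the Chow groups of all stacks of prestable pointed curves of genus $0$. They obtained the Hilbert series of $A^*(\M_0^{\leq3})\otimes\Q$, and found by computer that a relation is missing in the last step of \cite{F2}.

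So the theorem is false as printed, and what we prove is its corrected form, with the same ten generators and the entire ideal of relations (Theorem \ref{main}). Nine of the printed relations are correct, two must be amended, and eleven more are needed (Remark \ref{compare}). We also show that no change of the ten generators brings the number of relations below $22$. We know of no earlier complete list.

\subsection{Outline of the proof}

The proof is a dimension count. The stack has five points, and excision bounds its Hilbert series from above by a sum of five elementary series (Proposition \ref{bound}). It is also covered by two charts of the form $[\A^3/T]$, with $T$ a torus, on which the ten classes become explicit polynomials (Proposition \ref{table}). From these polynomials one sees that certain monomials in the ten classes are linearly independent. There are as many of them as the bound allows, so they form a basis (Proposition \ref{basis}). The relations are the multiplication table of this basis.

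In this way we need neither the rings $A^*(\M_0^{\leq n})$ for $n<3$ nor presentations of the rings of the strata. The gluing lemma, the excess intersection formula, the combinatorics of degenerations of trees and the computation of kernels in \cite{F1} all drop out. Higher Chow groups and computer calculations are not needed either. No result of \cite{F1}, \cite{F2} or \cite{BS} is used.

The ten classes are Fulghesu's, and the values in Proposition \ref{table} appear in his work in other coordinates. Counting with the series of the strata is an idea familiar from Atiyah and Bott \cite{AB}. The first chart is Li's standard family of expansions \cite{Li} of the pair $(\Pro^1,\infty)$. Our coordinates and our basis were suggested by two results which the proof does not use: Oesinghaus \cite{Oes} describes Chow rings of stacks of chains by quasi-symmetric functions, and Garsia and Wallach \cite{GW} show that quasi-symmetric polynomials form a free module over symmetric ones.

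\tableofcontents

\section{Description of the stack $\M_0^{\leq 3}$}

We work over $\C$ and write $\M=\M_0^{\leq3}$. From now on all Chow groups have rational coefficients. We rely on the following general facts.

\smallskip
\noindent{\bf Deformations} (\cite[\S1]{DM}, \cite{St}). The stack $\M$ is a smooth Artin stack of finite type, in which the curves with $n$ nodes have codimension $n$. No component of a curve in $\M$ has more than three nodes, so its locally trivial first order deformations are trivial. Its space of first order deformations is therefore a direct sum of lines, one for each node. The line of a node is the tensor product of the tangent lines of its two branches, and the smoothing $zw=\lambda$ spans it.

\smallskip
\noindent{\bf Chow groups} (\cite[Theorem 2.1.12 and the sections following it]{Kre}). Chow groups of Artin stacks of finite type have flat pullbacks, projective pushforwards and Chern classes, which satisfy flat base change and the projection formula. Pullback to an affine bundle is an isomorphism. For $Z$ closed in $X$ the excision sequence $A_*(Z)\to A_*(X)\to A_*(X\setminus Z)\to0$ is exact. For smooth stacks stratified by quotient stacks the Chow groups form rings, and flat pullback respects products. For quotient stacks they are the equivariant Chow groups of \cite{EG}.

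\smallskip
For a torus $T$, the ring $A^*(\B T)$ is the polynomial ring on a basis of characters \cite{EG}. By the \emph{weight} of a one-dimensional representation of $T$ we mean its first Chern class.

\subsection{The five strata}

Up to isomorphism $\M$ contains five curves. They are the \emph{chains} of $n+1$ lines, for $0\leq n\leq3$, and the \emph{star}, in which three lines are attached to a central one. Thus $\M$ is stratified by five stacks $\B\aut(C)$. A \emph{leaf} is a component with exactly one node.

On each component with at most two nodes, choose a coordinate that puts the nodes in $\{0,\infty\}$. Let $T\subset\aut(C)$ be the torus that rescales these coordinates.

\begin{lemma}\label{torus}
The pullback $A^*(\B\aut(C))\to A^*(\B T)$ is injective, and its image is fixed by the normalizer of $T$.
\end{lemma}

\begin{proof}
Put $G=\aut(C)$. Let $H$ be the identity component of $G$ if $C$ is singular, and the stabilizer of $\infty$ if $C=\Pro^1$. Then $H$ is a product of copies of $\Gm$ and of the affine group of the line, so $\B T\to\B H$ is an affine bundle. The map $p\colon\B H\to\B G$ is finite \'etale in the first case, so that $p_*p^*\alpha=[G:H]\,\alpha$. In the second case it has fiber $\Pro^1$, so that $p_*(c_1(\omega_p^\vee)\,p^*\alpha)=2\alpha$. This proves injectivity. The last assertion holds because inner automorphisms of $G$ induce the identity on $A^*(\B G)$.
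\end{proof}

\begin{propos}\label{bound}
The series $\sum_m\dim A^m(\M)\,z^m$ is at most, coefficient by coefficient,
\begin{equation}\label{series}
\frac{1+2z^4+2z^5+z^6}{(1-z)(1-z^2)^2(1-z^3)}+\frac{z^3}{(1-z)(1-z^2)(1-z^3)}.
\end{equation}
\end{propos}

\begin{proof}
By excision it is at most the sum of the Hilbert series of the strata, each multiplied by $z^n$, where $n$ is the number of nodes. We bound these series by Lemma \ref{torus}.

For the star, $S_3$ permutes the three factors of $T$. The invariants are the symmetric polynomials, and they give the second term of \eqref{series}.

For the chain with $n$ nodes, glue $\infty$ on each line to $0$ on the next. Reversing the chain acts on the standard characters of $T=\Gm^{n+1}$ by $\chi_i\mapsto-\chi_{n-i}$, where $0\leq i\leq n$. For $n=0,1,2,3$ its eigenvalues have the signs
\[
(-),\qquad(+,-),\qquad(+,-,-),\qquad(+,+,-,-).
\]
In an eigenbasis, the invariants are spanned by the monomials of even total degree in the variables of sign $-$. So the four chains contribute at most
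\[
\frac1{1-z^2}+\frac{z}{(1-z)(1-z^2)}+\frac{z^2(1+z^2)}{(1-z)(1-z^2)^2}+\frac{z^3(1+z^2)}{(1-z)^2(1-z^2)^2}.
\]
This sum is the first term of \eqref{series}.
\end{proof}

\subsection{Two charts}\label{charts}

Let $\lambda_1,\lambda_2,\lambda_3$ be coordinates on $\A^3$. Suppose that a family of curves over $\A^3$ has a section in its smooth locus, with local equation $z=0$. Blowing up $z=\lambda_i=0$ attaches a line to each fiber over the plane $\lambda_i=0$, at a node with local equation $zw=\lambda_i$. The strict transform of the section passes through the new line and still lies in the smooth locus.

Starting from $\Pro^1\times\A^3$, we perform this operation for $i=1,2,3$ in two ways.
\begin{itemize}
\item For the \emph{chain family} we use the section $\infty$ and then its successive strict transforms. The torus $T=\Gm^4$ acts, by rescaling the $\lambda_i$ and the coordinate of $\Pro^1$.
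\item For the \emph{star family} we use the three sections $0,1,\infty$, one for each $i$. The torus $T=\Gm^3$ acts, by rescaling the $\lambda_i$.
\end{itemize}
The central fibers are the chain with three nodes and the star. The equations $zw=\lambda_i$ show that the Kodaira--Spencer maps are everywhere surjective. Hence the two families define smooth morphisms $[\A^3/T]\to\M$, which we call the \emph{chain chart} and the \emph{star chart}. Together they cover $\M$. In each family the relative singular locus is the disjoint union of three pieces, which map isomorphically onto the three coordinate planes.

Restriction to the origin identifies $A^*([\A^3/T])$ with $A^*(\B T)$. Let $x_i$ be the class of the plane $\lambda_i=0$. It is the sum of the weights of the two tangent lines at the $i$-th node of the central fiber. Let $e_1,e_2,e_3$ be the elementary symmetric polynomials in the $x_i$.

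The Chow ring of the star chart is $\Q[x_1,x_2,x_3]$. The torus acts trivially on the central component of the star, so the tangent line to the $i$-th leaf at its node has weight $x_i$.

For the chain chart, let $\alpha_i$ and $\beta_i$ be the tangent weights of the left and right branches at the $i$-th node, the original $\Pro^1$ being on the left. The two ends of a line have opposite weights, so
\begin{equation}\label{weights}
\alpha_i+\beta_i=x_i,\qquad \beta_i+\alpha_{i+1}=0.
\end{equation}
In particular $\alpha_1+\beta_3=e_1$. Put $y=\alpha_1-\beta_3$. The factor $\Gm$ that rescales $\Pro^1$ acts trivially on $\A^3$ and nontrivially on the line of weight $\alpha_1$. So $x_1,x_2,x_3,y$ are independent, and the Chow ring of the chain chart is $\Q[x_1,x_2,x_3,y]$.

\section{Ten classes on $\M_0^{\leq3}$}

\subsection{Mumford classes and strata classes}

Let $\pi$ be the universal curve over $\M$ and $\omega$ its relative dualizing sheaf.

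\begin{lemma}\label{bundle}
The sheaf $E=\pi_*\omega^\vee$ is a vector bundle of rank $3$. Its weights at the origin are $-\alpha_1,-\beta_3,0$ in the chain chart and $-x_1,-x_2,-x_3$ in the star chart.
\end{lemma}

\begin{proof}
Let $C$ be one of the two central fibers and $C'$ the union of the components that are not leaves. Write $p$ for the node of a leaf $\ell$. There is an equivariant exact sequence
\[
0\to\bigoplus_{\text{leaves }\ell}\omega_C^\vee|_\ell(-p)\to\omega_C^\vee\to\omega_C^\vee|_{C'}\to0.
\]
Taking residues shows that the fiber of $\omega_C$ at a node has weight $0$. Each summand on the left has degree $0$. So it has no $H^1$, and its space of sections is identified with its fiber at $p$, which is the cotangent line of $\ell$.

For the star, the sheaf on the right is $\Of_{\Pro^1}(-1)$, which has no cohomology. For the chain, it is a trivial line bundle on two meeting lines. It has no $H^1$, and its space of sections is identified with its fiber at a node, of weight $0$.

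Thus $H^1(C,\omega_C^\vee)=0$ and $H^0(C,\omega_C^\vee)$ has the stated weights. Every curve in $\M$ specializes to one of these two, so by semicontinuity $H^1$ always vanishes. The lemma follows by cohomology and base change.
\end{proof}

\begin{defi}
We put $k_1=c_1(E)$ and $k_2=2c_2(E)-c_1(E)^2$. We write $\gamma_2$, $\gamma_3'$ and $\gamma_3''$ for the fundamental classes of the loci of curves with at least two nodes, of stars, and of chains with three nodes. We abbreviate
\begin{equation}\label{abbr}
a=-k_1,\quad b=\gamma_2,\quad c=\gamma_3'',\quad d=-(2k_2+k_1^2),\quad g=\gamma_3'.
\end{equation}
\end{defi}

In \cite{F1} both the definition of $k_1$ and the weights of $E$ carry the opposite sign. The two signs cancel, so our $k_1$ is the class used in the computations there.

\subsection{Classes defined by marked nodes}

For $n=2,3$ let $\Nn_n$ be the stack of curves in $\M$ together with distinct nodes $p_1,\dots,p_n$. For $n=3$ we require that $p_2$ separate $p_1$ from $p_3$. This is an open and closed substack of the $n$-fold fiber product of the relative singular locus of $\pi$. Its pullback to either chart is the disjoint union of the subspaces
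\begin{equation}\label{subspace}
\lambda_{i_1}=\dots=\lambda_{i_n}=0,
\end{equation}
one for each allowed sequence $(i_1,\dots,i_n)$ of nodes of the central fiber. In particular $\Nn_n$ is smooth, and the forgetful map $f_n\colon\Nn_n\to\M$ is finite, hence projective.

Let $\xi_i\in A^1(\Nn_n)$ be the first Chern class of the tensor product of the two tangent lines at $p_i$. At each of $p_1$ and $p_n$, call \emph{outer} the branch that leads away from the other of these two nodes. Let $\eta$ be the first Chern class of the outer tangent line at $p_1$ minus that of the outer tangent line at $p_n$.

\begin{defi}
For a polynomial $h$ in the $\xi_i$ and $\eta$, write $\langle h\rangle_n=\frac12f_{n*}h$. We put
\begin{gather*}
r=\langle\xi_2\rangle_3,\qquad t=\langle\xi_2^2\rangle_3,\qquad s=\langle\eta(\xi_1-\xi_3)\rangle_3,\qquad u=\langle\xi_2\eta(\xi_1-\xi_3)\rangle_3,\\
q=\langle\eta(\xi_2-\xi_1)\rangle_2-3r+ac+3ag.
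\end{gather*}
\end{defi}

The classes $a,b,c,d,g$ have degrees $1,2,3,2,3$, and the classes $q,r,s,t,u$ have degrees $4,4,5,5,6$.

\subsection{Restriction of classes to the charts}

\begin{propos}\label{table}
Put $\rho=x_2$ and $\sigma=y(x_1-x_3)$. The ten classes pull back as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|}
\hline
\text{class}&\text{chain chart}&\text{star chart}\\
\hline
a,\ b& e_1,\ e_2& e_1,\ e_2\\
c& e_3&0\\
g&0&e_3\\
d&y^2&e_1^2-4e_2\\
q&(\rho^2-e_2)\sigma&-e_2(e_1^2-4e_2)\\
r,\ t,\ s,\ u&e_3\rho,\ \ e_3\rho^2,\ \ e_3\sigma,\ \ e_3\rho\sigma&0\\
\hline
\end{array}
\]
\end{propos}

\begin{proof}
Lemma \ref{bundle} gives $a=-c_1(E)$ and $d=c_1(E)^2-4c_2(E)$. The locus defining $b$ pulls back to the union of the three axes. The loci defining $c$ and $g$ pull back to the origin or to the empty set.

The subspace \eqref{subspace} has class $x_{i_1}\cdots x_{i_n}$. By flat base change and the projection formula, $\langle h\rangle_n$ therefore pulls back to
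\[
\frac12\sum_{(i_1,\dots,i_n)}x_{i_1}\cdots x_{i_n}\,h(x_{i_1},\dots,x_{i_n},\eta_{i_1i_n}).
\]
Here $\eta_{ij}=-\eta_{ji}$ is the difference of the outer tangent weights at the nodes $i$ and $j$. For the star $\eta_{ij}=x_i-x_j$. For the chain $\eta_{ij}=\alpha_i-\beta_j$ when $i<j$, so \eqref{weights} gives
\[
\eta_{12}=y+x_3,\qquad\eta_{13}=y,\qquad\eta_{23}=y-x_1.
\]
The allowed triples are $(1,2,3)$ and $(3,2,1)$ for the chain, and there are none for the star. This gives the last row. Finally, $\langle\eta(\xi_2-\xi_1)\rangle_2$ pulls back to
\[
\sum_{i<j}x_ix_j(x_j-x_i)\,\eta_{ij}=
\begin{cases}
(\rho^2-e_2)\sigma+e_3(3\rho-e_1)&\text{on the chain chart,}\\
-e_2(e_1^2-4e_2)-3e_1e_3&\text{on the star chart.}
\end{cases}
\]
Adding $-3r+ac+3ag$ gives the row of $q$.
\end{proof}

\section{The Chow ring of $\M_0^{\leq3}$}

\subsection{A basis}

\begin{propos}\label{basis}
The following monomials, with $i,j,k,l\geq0$, form a $\Q$-basis of $A^*(\M)$:
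\begin{equation}\label{monomials}
a^ib^jc^kd^l\,v\quad\text{with }v\in\{1,q,r,s,t,u\},\qquad\text{and}\qquad a^ib^jg^{k+1}.
\end{equation}
A class that vanishes on both charts is zero.
\end{propos}

\begin{proof}
On the chain chart $a,b,c,d$ become the algebraically independent polynomials $e_1,e_2,e_3,y^2$. Let $K$ be the field they generate. The element $\rho$ has degree $3$ over $K$, since its conjugates are $x_1,x_2,x_3$. The substitution $y\mapsto-y$ fixes $K(\rho)$ and changes the sign of $\sigma$. Hence $1,\rho,\rho^2,\sigma,\rho\sigma,\rho^2\sigma$ are linearly independent over $K$. By Proposition \ref{table}, so are the pullbacks of $1,r,t,s,u,q$.

Suppose that a linear combination of the monomials \eqref{monomials} vanishes on both charts. On the chain chart $g=0$, so the coefficients of the first family are zero. On the star chart $a,b,g$ become $e_1,e_2,e_3$, so the coefficients of the second family are zero too.

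In particular the monomials are linearly independent in $A^*(\M)$. Counted by degree, the two families have as generating series exactly the two terms of \eqref{series}. By Proposition \ref{bound} they form a basis. The preceding paragraph now proves the second assertion.
\end{proof}

\subsection{The relations}

Let
\[
S=\Q[k_1,k_2,\gamma_2,\gamma_3',\gamma_3'',q,r,s,t,u]=\Q[a,b,c,d,g,q,r,s,t,u]
\]
be the polynomial ring in ten variables, the two sets of variables being related by \eqref{abbr}. On the chain chart, where $a,b,c,d$ are $e_1,e_2,e_3,y^2$, we have
\begin{equation}\label{two}
\rho^3=a\rho^2-b\rho+c,\qquad \sigma^2=d\,(a^2-4b+2a\rho-3\rho^2).
\end{equation}
The second identity follows from $x_1+x_3=a-\rho$ and $x_1x_3=b-\rho(a-\rho)$. These identities suggest the following notation.

\begin{defi}
Define $r_n,s_n,w_n\in S$, for $n\geq0$, by
\begin{align*}
(r_0,r_1,r_2)&=(c,\ r,\ t), & r_{n+3}&=ar_{n+2}-br_{n+1}+cr_n,\\
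(s_0,s_1,s_2)&=(s,\ u,\ cq+bs), & s_{n+3}&=as_{n+2}-bs_{n+1}+cs_n,
\end{align*}
and
\[
w_n=d\,\bigl((a^2-4b)r_n+2ar_{n+1}-3r_{n+2}\bigr).
\]
\end{defi}

These polynomials have no constant term, do not involve $g$, and have total degree at most one in $q,r,s,t,u$. By Proposition \ref{table} they vanish on the star chart. On the chain chart, by Proposition \ref{table} and \eqref{two}, they become
\begin{equation}\label{values}
r_n=c\rho^n,\qquad s_n=c\rho^n\sigma,\qquad w_n=c\rho^n\sigma^2.
\end{equation}

\begin{theorem}\label{main}
The rational Chow ring of $\M_0^{\leq3}$ is
\[
\Q[k_1,k_2,\gamma_2,\gamma_3',\gamma_3'',q,r,s,t,u]/L,
\]
where, in the notation \eqref{abbr}, the ideal $L$ is generated by the seven polynomials
\begin{equation}\label{seven}
gc,\quad gr,\quad gs,\quad gt,\quad gu,\quad g(d-a^2+4b),\quad g\bigl(q+b(a^2-4b)\bigr)
\end{equation}
and by the fifteen relations
\begin{equation}\label{fifteen}
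\begin{aligned}
r_ir_j&=c\,r_{i+j}&&(1\leq i\leq j\leq2),\\
r_is_j&=c\,s_{i+j}&&(i=1,2;\ j=0,1),\\
s_is_j&=c\,w_{i+j}&&(0\leq i\leq j\leq1),\\
q\,r_i&=s_{i+2}-b\,s_i&&(i=1,2),\\
q\,s_j&=w_{j+2}-b\,w_j&&(j=0,1),\\
q^2&=d\,\bigl(b^2(a^2-4b)+2abc-3c^2+8br-4at\bigr).
\end{aligned}
\end{equation}
This $\Q$-algebra cannot be generated by fewer than $10$ elements, and every presentation of it with $10$ generators has at least $22$ relations.
\end{theorem}

\begin{proof}
\emph{The relations hold.} By Proposition \ref{basis} it suffices to check them on the two charts. For \eqref{seven} this is read from Proposition \ref{table}. The first five lines of \eqref{fifteen} are $0=0$ on the star chart. On the chain chart they follow at once from \eqref{values} and $q=(\rho^2-b)\sigma$.

In the last line, both sides are $b^2(a^2-4b)^2$ on the star chart. On the chain chart that line is, by \eqref{two}, the product of $d$ with
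\[
(\rho^2-b)^2(a^2-4b+2a\rho-3\rho^2)=b^2(a^2-4b)+c\,(2ab-3c+8b\rho-4a\rho^2).
\]
This becomes an identity in $a,b,\rho$ on substituting $c=\rho^3-a\rho^2+b\rho$.

\smallskip
\emph{The relations suffice.} By \eqref{seven}, a monomial divisible by $g$ is congruent modulo $L$ to an element of $g\,\Q[a,b,g]$. The left sides of \eqref{fifteen} are the fifteen quadratic monomials in $q,r,s,t,u$. The right sides have degree at most one in these five variables and do not involve $g$. By induction on this degree, a monomial not divisible by $g$ is congruent to a $\Q[a,b,c,d]$-linear combination of $1,q,r,s,t,u$. So the monomials \eqref{monomials} span $S/L$. They map to a basis of $A^*(\M)$, and hence $S/L\to A^*(\M)$ is an isomorphism.

\smallskip
\emph{The presentation is minimal.} Let $\mathfrak m\subset S$ be the ideal generated by the variables, and $\mathfrak n$ its image in $S/L$. All $22$ relations lie in $\mathfrak m^2$. Each contains a product of two variables that occurs in no other: for \eqref{seven} these are $gc,gr,gs,gt,gu,gd,gq$, and for \eqref{fifteen} they are the left sides. So the relations are linearly independent in $\mathfrak m^2/\mathfrak m^3$, and
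\[
\dim\mathfrak n/\mathfrak n^2=10,\qquad\dim\mathfrak n^2/\mathfrak n^3=55-22=33.
\]
Take any presentation $\Q[X_1,\dots,X_m]/(F_1,\dots,F_N)$ of the algebra. After translating the $X_i$ by constants, we may assume that they generate $\mathfrak n$. The first equality gives $m\geq10$. If $m=10$, it also shows that the $F_j$ have no linear terms, and then the second equality gives $33\geq55-N$.
\end{proof}

\begin{oss}\label{compare}
The list in \cite[Theorem 4.7]{F1} compares with ours as follows. It contains the seven polynomials \eqref{seven}, since $d-a^2+4b=2(-k_2+2\gamma_2-k_1^2)$. It also contains $r^2=ct$ and $rs=cu$. Its relation for $q^2$ is $q^2=db^2(a^2-4b)$, which lacks the last four terms of ours. Its relation for $s^2$ has $2r$ in place of $3r$ in
\[
s^2=(2k_2+k_1^2)\bigl((-k_1\gamma_3''+3r)(k_1\gamma_3''+r)+4\gamma_2(\gamma_3'')^2\bigr),
\]
which is our $s^2=cw_0$ rewritten by means of $r^2=ct$. The relations for the eleven products
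\[
qr,\ qs,\ qt,\ qu,\ rt,\ ru,\ st,\ su,\ t^2,\ tu,\ u^2
\]
are absent. The one of lowest degree is $qr=acq+abs-2bu+cs$, in degree $8$; compare the discussion of the missing relation in \cite{BS}.
\end{oss}

\begin{thebibliography}{Ga-Wa}

\bibitem[\textbf{At-Bo}]{AB} M. F. Atiyah, R. Bott: The Yang--Mills equations over Riemann surfaces; Philos. Trans. Roy. Soc. London Ser. A \textbf{308}, 523--615 (1983).

\bibitem[\textbf{Ba-Sc}]{BS} Y. Bae, J. Schmitt: Chow rings of stacks of prestable curves II; J. Reine Angew. Math. \textbf{800} (2023); arXiv:2107.09192.

\bibitem[\textbf{De-Mu}]{DM} P. Deligne, D. Mumford: The irreducibility of the space of curves of given genus; Publ. Math. I.H.E.S. \textbf{36}, 75--109 (1969).

\bibitem[\textbf{Ed-Gr}]{EG} D. Edidin, W. Graham: Equivariant intersection theory; Invent. Math. \textbf{131}, 595--634 (1998).

\bibitem[\textbf{Fulg1}]{F1} D. Fulghesu: On the Chow ring of the stack of rational nodal curves; arXiv:0705.1012 (2007).

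\bibitem[\textbf{Fulg2}]{F2} D. Fulghesu: The Chow ring of the stack of rational curves with at most 3 nodes; arXiv:0901.1209 (2009).

\bibitem[\textbf{Ga-Wa}]{GW} A. M. Garsia, N. Wallach: Qsym over Sym is free; J. Combin. Theory Ser. A \textbf{104}, 217--263 (2003).

\bibitem[\textbf{Kre}]{Kre} A. Kresch: Cycle groups for Artin stacks; Invent. Math. \textbf{138}, 495--536 (1999).

\bibitem[\textbf{Li}]{Li} J. Li: Stable morphisms to singular schemes and relative stable morphisms; J. Differential Geom. \textbf{57}, 509--578 (2001).

\bibitem[\textbf{Oes}]{Oes} J. Oesinghaus: Quasi-symmetric functions and the Chow ring of the stack of expanded pairs; arXiv:1806.10700 (2018).

\bibitem[\textbf{Sta}]{St} The Stacks Project Authors: \emph{The Stacks Project}, chapter ``Moduli of Curves''.

\end{thebibliography}
\end{document}
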